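\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Problem}[Proposition]{Problem}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Example}[Proposition]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\FQT}{{\FF_q^\times}}
\newcommand{\NC}{{\mathcal N}}
\newcommand{\RC}{{\mathcal R}}
\newcommand{\CL}{{\mathcal C}}
\newcommand{\SCL}{{\mathcal S}}
\newcommand{\dar}{{\downarrow}}
\newcommand{\uar}{{\uparrow}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}

\begin{document}

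\title[Irreducible restrictions in type $A$]{Representations of almost quasi-simple groups of type $A$ which are irreducible over subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{The Aschbacher--Scott program}
To describe the primitive actions of a finite group one has to know its maximal subgroups, and the work of Aschbacher and Scott \cite{AS} puts the almost simple groups at the centre of this question. For a classical group, Aschbacher's theorem \cite{A} sorts the maximal subgroups into geometric families $\CL_1,\dots,\CL_8$ and a family $\SCL$ of irreducible almost quasi-simple groups. A candidate $H$ for the family $\SCL$ may fail to be maximal because it lies in a second candidate $G$. This leads to the following problem, in which $\FF$ is an algebraically closed field of characteristic $\ell\geq0$.

\begin{Problem}\label{restr}
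Given a finite almost quasi-simple group $G$, find the irreducible $\FF G$-modules $M$ and the subgroups $H<G$ for which $M\dar_H$ is irreducible.
\end{Problem}

We refer to \cite{Mag} for a survey, to \cite{KMT} for symmetric and alternating groups, and to \cite{N,NT,HNT} for exceptional groups of small rank. For classical groups in characteristic $p\neq\ell$, Seitz \cite{S} determined the possible subgroups $H$ of Lie type in characteristic $p$.

The strongest result in type $A$ that we know of is due to Kleshchev and Tiep \cite[Theorem 1.2]{KT}, who treat the groups $SL_n(q)\leq G\leq GL_n(q)$ with $\ell\nmid q$. For $G$ inducing field or graph automorphisms they obtain necessary conditions, provided that $H$ is almost quasi-simple and $M\dar_H$ is primitive and tensor indecomposable \cite[Corollary 8.1]{KT}. These hypotheses force $H^{(\infty)}$ to be irreducible, so that the outer automorphisms play no role.

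In this paper we solve Problem~\ref{restr} for \emph{every} almost quasi-simple group $G$ with non-abelian composition factor $PSL_n(q)$, where $n\geq5$ and $\ell\nmid q$, and for every subgroup $H$ not containing $G^{(\infty)}$. (Subgroups containing $G^{(\infty)}$ are a matter of Clifford theory, and are set aside as in \cite[Theorem 1.2]{KT}.) The answer contains new infinite families, which owe their irreducibility to the outer automorphisms.

\subsection{Notation}\label{SNot}
Throughout, $n\geq5$ and $q=p^f$ for a prime $p\neq\ell$. We write $GL_n$ for $GL_n(q)$, and similarly for related groups. Let $\phi$ be the automorphism raising matrix entries to the $p$th power and $\gamma$ the inverse transpose. The group
$$A:=\Aut(PSL_n)=PGL_n\rtimes(\langle\phi\rangle\times\langle\gamma\rangle)$$
acts on $GL_n$ and $SL_n$. The matrices with last row $(0,\dots,0,1)$ form the group $AGL_{n-1}=U\rtimes GL_{n-1}$, which contains $ASL_{n-1}=U\rtimes SL_{n-1}$. We identify these groups with their images in $A$.

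The letter $V$ always denotes a non-trivial irreducible $\FF SL_n$-module. Its stabilizer $A_V$ in $A$ acts projectively on $V$, so it makes sense to call a subgroup $X\leq A_V$ \emph{irreducible}. We let $W$ be an irreducible $\FF GL_n$-module lying over $V$, and $\ka$ the number of constituents of the multiplicity-free module $W\dar_{SL_n}$.

For $\si\in\bar\FF_q^\times$ of degree $d$ over $\FF_q$ and $\la\vdash k$, we have the irreducible $GL_{dk}$-module $L(\si,\la)$ of \cite{J,BDK}. Let $[\si]$ be the set of conjugates of $\si$ over $\FF_q$, and let $\circ$ stand for Harish-Chandra induction. The irreducible $GL_n$-modules are the products
\begin{equation}\label{EW}
W=L(\si_1,\la^{(1)})\circ\dots\circ L(\si_a,\la^{(a)}),
\end{equation}
where the $\si_i$ are pairwise non-conjugate $\ell'$-elements. The pairs $([\si_i],\la^{(i)})$ are unique up to order. In a single factor $L(\si,\la)$ we allow $\si$ to have any order.

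Fix a non-trivial character $\chi:\FF_q\to\FF^\times$ with $\chi(c^p)=\chi(c)$. For $c\in\FQT$ define a character of the upper unitriangular group by
$$\theta_c(u)=\chi(c^{-1}u_{12}+u_{23}+\dots+u_{n-1,n}),$$
and let $\Omega(V)$ be the set of those $c$ for which $\theta_c$ occurs in $V$. If $W=L(\si,(1))$, this is a coset of $(\FQT)^\ka$; see \S\ref{SSAff}. The group $N_A(ASL_{n-1})=AGL_{n-1}\langle\phi\rangle$ acts on $\FQT$ by $g\phi^i:c\mapsto\det(g)c^{p^i}$.

For a non-trivial character $\al:\FQT\to\FF^\times$, let $V_\al$ be the $GL_n$-module of functions $F:\FF_q^n\setminus\{0\}\to\FF$ with $F(cv)=\al(c)F(v)$. The \emph{Weil modules} of $SL_n$ are the $V_\al$ and the \emph{unipotent Weil module}, which is the non-trivial composition factor of the permutation module on $1$-spaces.

For even $n$, we define $Sp_n(q)$ by a form with coefficients in $\FF_p$, let $\beta\in A$ be the involution centralizing it, and put $\Sigma:=PSp_n(q)\langle\phi,\beta\rangle$.

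\subsection{Statements of the main results}

\begin{Theorem}\label{main1}
Let $n\geq5$, let $V$ be a non-trivial irreducible $\FF SL_n(q)$-module, and let $X\leq A_V$ be a subgroup not containing $PSL_n(q)$. Then $X$ is irreducible on $V$ if and only if, up to conjugating the pair $(V,X)$ by $A$, one of the following holds.
\begin{enumerate}
\item[{\rm(i)}] $W=L(\si,(k))$ with $1<k<n$, and $ASL_{n-1}\lhd X$.
\item[{\rm(ii)}] $W=L(\si,(1))$, $ASL_{n-1}\lhd X$, and $X$ is transitive on $\Omega(V)$.
\item[{\rm(iii)}] $W=L(\si,(n/2))$ with $\deg\si=2$, $SL_{n-1}\lhd X$, and either
\begin{enumerate}
\item[{\rm(a)}] $q=2$, or $(q,\ka)=(3,2)$; or
\item[{\rm(b)}] $\ell\neq2$, $(q,|\si|)\in\{(3,8),(5,8),(9,16)\}$, and $X\cdot PGL_n=A$.
\end{enumerate}
\item[{\rm(iv)}] $n$ is even, $V=V_\al$ with $\al^2\neq1$, and either $PSp_n(q)\lhd X$, or $n=6$, $2\mid q$ and $G_2(q)\lhd X$.
\item[{\rm(v)}] $n$ is even, $V=V_\al$ with $\al$ of order $2$, and $PSp_n(q)\lhd X\not\leq\Sigma$.
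\item[{\rm(vi)}] $n=2m$, $q=3$, $V=V_\al$, and $X$ normalizes $T=Z(GL_m(9))\cong C_8$ and induces all of $\Aut(T)$ on it. Moreover, either $X$ contains the image of $SL_m(9)$, or $m$ is even, $PSp_m(9)\lhd X$ and $C_X(T)\neq PSp_m(9)$.
\end{enumerate}
\end{Theorem}

The families (iii)(b) and (vi) have no counterpart in \cite{KT}: for them $X\cap PGL_n$ is always reducible. There are examples of this kind in (ii) as well (Example~\ref{ExQ8}). Case (ii) also amends the criterion of \cite[Theorem 1.2(i)(a)]{KT} for cuspidal modules (Remark~\ref{RCorr}).

Theorem~\ref{main1} settles Problem~\ref{restr} when $M$ is irreducible over $G^{(\infty)}$. The next result removes this assumption. Recall that $G^{(\infty)}$ is a quotient of $SL_n$.

\begin{Theorem}\label{main2}
Let $G$ be a finite group with $PSL_n(q)\leq G/Z(G)\leq A$, $n\geq5$. Let $M$ be a faithful irreducible $\FF G$-module and $H$ a subgroup not containing $S:=G^{(\infty)}$. Let $V$ be a constituent of $M\dar_S$, $H_V$ its stabilizer in $H$, and $X$ the image of $H_V$ in $A$. Then $M\dar_H$ is irreducible if and only if $M\dar_{HS}$ is irreducible, $(V,X)$ is as in one of the cases of Theorem~\ref{main1}, and the condition with the same number holds:
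\begin{enumerate}
\item[{\rm(i)}] No further condition.
\item[{\rm(ii)}] $M\dar_S$ is multiplicity-free, and the sets $\Omega(V')$ of its constituents $V'$ are pairwise disjoint.
\item[{\rm(iii)}] $M\dar_S=V$, or $(q,\ka)=(3,2)$ and $C_H(H^{(\infty)})\not\leq Z(H)$.
\item[{\rm(iv)}] If $V^*$ occurs in $M\dar_S$, then the homogeneous components of $V$ and $V^*$ are not isomorphic as $H_V$-modules.
\item[{\rm(v)}] $M\dar_{H^\circ S}$ is irreducible, where $H^\circ$ is the preimage of $\Sigma$ in $H$.
\item[{\rm(vi)}] $M\dar_S=V$.
\end{enumerate}
\end{Theorem}

The reduction to transitive subgroups in \cite{KT} uses the action of $G$ on $1$-spaces, which is lost in the presence of a graph automorphism. We use instead the ranks of the characters of abelian unipotent radicals that occur in $V$, a notion taken from Gurevich and Howe \cite{GH}, together with class sums of transvections. This excludes most geometric subgroups for all $V$ at once (Section~\ref{SRed}). The later sections rely on the representation theory developed in \cite{BDK,KTSL,KT}, and adapt several arguments of \cite{KT}, as we indicate at each place. We also use the results of \cite{GT,L1,L2,LPS,BHR}, and hence the classification of finite simple groups. Statements in \cite{KT} are numbered as in its arXiv version.

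\section{Preliminaries}

\subsection{More notation}
We write $\NC=\FF_q^n$, with standard basis $v_1,\dots,v_n$, and call $1$-spaces \emph{points}. For $v\in\NC$ and $\eta\in\NC^*$, the map $w\mapsto\eta(w)v$ is denoted by $v\otimes\eta$. We put $[m]=(q^m-1)/(q-1)$ and $Z=Z(GL_n)$, and let $\zeta$ be the central character of $W$. The stabilizer of $V$ in $GL_n$ is $I_V=\{g\mid\det g\in(\FQT)^\ka\}$, and we regard $V$ as an $I_V$-submodule of $W$. The symbol $\Gamma L$ denotes the full semilinear group. For $X\leq A$ we put $X_0=X\cap P\Gamma L_n$, a subgroup of index at most $2$. We often use $2f\leq q$, and the fact that only central elements of $SL_n$ act on $V$ as scalars.

Let $E\neq0$ be an $\FF SL_m$-module, $m\geq3$. Denote by $\epsilon(E)$ the value of its Brauer character at a transvection, divided by $\dim E$. If $U'$ is the unipotent radical of the stabilizer of a point or a hyperplane, then $U'\setminus\{1\}$ consists of transvections, so
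\begin{equation}\label{EFix}
\dim E^{U'}=q^{1-m}\big(1+(q^{m-1}-1)\epsilon(E)\big)\dim E.
\end{equation}

\subsection{Some Clifford theory}

\begin{Lemma}\label{cliff}
Let $X\leq A_V$ be irreducible.
\begin{enumerate}
\item[{\rm(i)}] $(\dim V)^2\leq|X|$, and $X$-invariant elements of $\FF SL_n$ act on $V$ as scalars.
\item[{\rm(ii)}] If $K\leq SL_n$ is $X$-invariant, then $V\dar_K$ is semisimple and its constituents are $X$-conjugate.
\item[{\rm(iii)}] If $X'\lhd X$ and $X/X'$ is solvable, then $V\dar_{X'}$ is a direct sum of irreducibles of equal dimension, whose number divides $|X:X'|$.
\item[{\rm(iv)}] If $V$ lifts to a complex $SL_n$-module, then every prime divisor of $\dim V$ divides $|X|$. If $V$ is induced from a parabolic subgroup $Q$, then every prime divisor of $|SL_n:Q|$ divides $|X|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Parts (i) and (ii) follow from the theorems of Burnside, Schur and Clifford. For (iii), pass to a central extension of $X$ and use a chain of subgroups of prime index, each normal in the next.

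Part (iv) is modelled on \cite[Lemmas 6.1, 6.2]{KT}. Let $K$ be the preimage of $X\cap PSL_n$ in $SL_n$. By (iii), the composition factors of $V\dar_K$ have dimension $(\dim V)/t$, where $t$ divides $|X|$. In the first case this number divides the degree of an irreducible complex character of $K$, hence divides $|X\cap PSL_n|$. In the second case, a $K$-orbit of length $b$ on $SL_n/Q$ gives a summand of dimension $b\dim V/|SL_n:Q|$. So $|SL_n:Q|$ divides $tb$, and $b$ divides $|X|$.
\end{proof}

Two irreducible $GL_n$-modules lying over $V$ differ by a linear character. Tensoring with such a character multiplies all $\si_i$ in (\ref{EW}) by one $\ell'$-element of $\FQT$ \cite[Lemmas 2.5, 2.8]{KT}. Twisting by $\phi$ or $\gamma$ replaces each $\si_i$ by $\si_i^p$ or $\si_i^{-1}$.

\begin{Theorem}[{\cite[Theorem 1.1]{KTSL}}]\label{TSL}
For $W$ as in {\rm(\ref{EW})} (and any $n\geq2$), we have $\ka=\ka_{\ell'}\ka_\ell$. Here $\ka_{\ell'}$ is the number of $\ell'$-elements of $\FQT$ preserving the set of pairs $([\si_i],\la^{(i)})$, and $\ka_\ell$ is the $\ell$-part of the greatest common divisor of $q-1$ and all parts of the transposed partitions $(\la^{(i)})'$.
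\end{Theorem}

If $\si$ has $\ell'$-part $\si_{\ell'}$, then by \cite[\S4.3]{BDK},
\begin{equation}\label{ERew}
L(\si,\la)\cong L(\si_{\ell'},\mu),\qquad\text{where }\mu'=b\la',\ b=\deg\si/\deg\si_{\ell'}.
\end{equation}
When $\ell\mid q-1$, every power of $\ell$ occurs as $b$ for a given $\si_{\ell'}$. Theorem~\ref{TSL} and (\ref{ERew}) show that
\begin{equation}\label{EKa}
\text{for $W=L(\si,(k))$, the number $\ka$ is independent of $k$ and at most $\deg\si$.}
\end{equation}

\subsection{Affine $\mathbf{GL_n}$ and branching}
The irreducible $AGL_m$-modules are the $e_iE$, where $0\leq i\leq m$ and $E$ is an irreducible $GL_{m-i}$-module \cite[\S5.1]{BDK}. Here $e_0$ is inflation. For $i>0$, the translation subgroup has no fixed vectors on $e_iE$, and the eigenspace of a non-trivial character is the module $e_{i-1}E$ of its stabilizer $AGL_{m-1}<GL_m$. We call $i$ the \emph{depth} of $e_iE$. If $\Gamma_i$ denotes the Gelfand--Graev module of $GL_i$, then by \cite[5.1e]{BDK},
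\begin{equation}\label{EGG}
(e_iE)\dar_{GL_m}\cong E\circ\Gamma_i.
\end{equation}
For $\deg\si=d$ and $n=dk$, the module $L(\si,(k))$ lifts to characteristic zero, and
\begin{equation}\label{ERow}
L(\si,(k))\dar_{AGL_{n-1}}\cong e_{d-1}L(\si,(k-1)),\qquad
\dim L(\si,(k))=\prod_{j\leq n,\ d\nmid j}(q^j-1),
\end{equation}
see \cite[Theorem 5.2, Lemma 5.7]{KT}.

\begin{Lemma}\label{depth}
If all composition factors of $W\dar_{AGL_{n-1}}$ have depth $d-1$, then $W=L(\si,(n/d))$ with $\deg\si=d\geq2$.
\end{Lemma}

\begin{proof}
Suppose that $W=W_1\circ W_2$, and that depths $i-1$ and $j-1$ occur for $W_1$ and $W_2$. By the Leibniz rule for derivatives (\cite[\S13]{Z}, \cite[\S5.2]{BDK}), both $i-1$ and $i+j-1$ occur for $W$. So $a=1$ in (\ref{EW}), and then the claim is \cite[Corollary 4.11]{KT}. We have $d\geq2$ since $\dim W>1$.
\end{proof}

\subsection{Transitive groups and small groups}

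\begin{Lemma}\label{hering}
Let $m\geq4$ and $\Gamma\leq\Gamma L_m(q)$. Assume that $\Gamma$ is transitive on non-zero vectors, or that $m\geq5$ and it has two orbits of equal length. Then one of the following holds:
\begin{enumerate}
\item[{\rm(a)}] $m=as$ with $a\geq2$, and $\Gamma^{(\infty)}$ is $SL_a(q^s)$, $Sp_a(q^s)'$ or $G_2(q^s)'$ (with $a=6$, $2\mid q$) in its natural action;
\item[{\rm(b)}] $|\Gamma|\leq fm(q^m-1)$;
\item[{\rm(c)}] $m=4$ and $|\Gamma|\leq3840$.
\end{enumerate}
If $\Gamma\not\geq SL_m$, then $|\Gamma|<q^{m(m+1)/2+2}$. If in addition $m$ is odd, then $|\Gamma|<q^{m^2/s+s-1}$ for a divisor $s\geq3$ of $m$.
\end{Lemma}

\begin{proof}
Regard $\Gamma$ as a subgroup of $GL_{fm}(p)$. If it has two orbits, then by \cite[Corollary 2]{LPS} it is semiregular, or lies in $\Gamma L_1(q^m)$, or has order $4(q^{m/2}-1)$. So (b) holds.

If $\Gamma$ is transitive, apply Hering's theorem \cite[Appendix 1]{L2}. Subgroups of $\Gamma L_1(q^m)$ and $SL_2(13)<GL_6(3)$ satisfy (b), and the other exceptional groups satisfy (c). In the remaining cases $\Gamma^{(\infty)}$ is $\FF_q$-linear, so its field of definition, which is its centralizer algebra, contains $\FF_q$. This gives (a).

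In (a) with $s>1$ we have $|\Gamma|\leq|\Gamma L_a(q^s)|<fs\,q^{m^2/s}\leq q^{m^2/s+s-1}$. The same bound holds in (b) with $s=m$. In (a) with $s=1$ and $\Gamma\not\geq SL_m$, the number $m$ is even and $|\Gamma|\leq f(q-1)|Sp_m(q)|$. The last two claims follow.
\end{proof}

\begin{Lemma}\label{small}
Suppose that $V$ is not a Weil module. Let $Y$ be a maximal subgroup of a group between $PSL_n$ and $A_V$. If $Y\in\CL_6\cup\CL_7\cup\SCL$, or $Y$ has type $GL_1(q^n)$, then $Y$ is reducible.
\end{Lemma}

\begin{proof}
By the main theorem of \cite{GT},
$$\dim V\geq(q^{n-1}-1)\Big(\frac{q^{n-2}-q}{q-1}-1\Big)>q^{2n-4},$$
except that for $(n,q)=(6,2)$ and $(6,3)$ the lower bounds are $217$ and $6292$. So it suffices to show that $|Y|<q^{3n}$ for $n\geq8$ and $|Y|<q^{2n}$ for $n\leq7$.

For $Y\in\SCL$ the first bound is \cite[Theorem 4.1]{L1}; the exceptional alternating groups there preserve a form, and so do not occur. The second is read off from \cite[Chapter 8]{BHR}, or more quickly from \cite[Theorem 1]{BW}. Indeed, $|Y|<q^n$ unless the socle is $PSL_2(11)$ or $M_{11}$ in $PSL_5(3)$, $PSU_4(2)$ in $PSL_5(7)$, $M_{12}$ in $PSL_6(3)$, $PSU_4(3)$ in $PSL_6(7)$ or $PSL_6(13)$, or $PSL_3(q)$ in $PSL_6(q)$.

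For $Y\in\CL_6$ we have $n=r^a$ and $|Y|<q\,r^{2a^2+3a}$, where $q>r$, and $q>4$ if $r=2$. For $Y\in\CL_7$ we have $n=a^t$ with $a\geq3$, $t\geq2$, and $|Y|<t!\,q^{ta^2}$. For type $GL_1(q^n)$ we have $|Y|\leq2fn[n]$. Each of these estimates suffices.
\end{proof}

\section{Basic reductions}\label{SRed}

\subsection{Ranks}
Let $\NC=B\oplus C$ with $\dim B=k$, $0<k<n$. The unipotent radical of the stabilizer of $B$ is $U(B)=1+\Hom(C,B)$. Its characters are the maps $1+u\mapsto\chi(\operatorname{tr}\psi u)$ with $\psi\in\Hom(B,C)$. Denote the corresponding eigenspaces by $W_\psi$ and $V_\psi$. An element $(b,c)\in GL(B)\times GL(C)$ maps $W_\psi$ to $W_{c\psi b^{-1}}$. So $W_\psi\neq0$ if and only if the rank of $\psi$ lies in a certain set $\RC_k$, and $\RC_k\neq\{0\}$.

The constituents of $W\dar_{SL_n}$ are conjugate under $GL(B)\times GL(C)$, so every rank in $\RC_k$ occurs in $V$. If $\psi$ is not bijective, then its stabilizer contains elements of every determinant, so $W_\psi\neq0$ implies $V_\psi\neq0$.

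For complex representations, statements of the same kind as (i) below appear in \cite{GH}.

\begin{Lemma}\label{maxrank}
Suppose that $r:=\max\RC_k<\min(k,n-k)$.
\begin{enumerate}
\item[{\rm(i)}] $\max\RC_j\leq r$ for all $j$.
\item[{\rm(ii)}] Let $\psi$ have rank $r$, let $v\in C\setminus\im\psi$, and let $\eta\in\NC^*$ vanish on $B+\im\psi+\langle v\rangle$. Then $1+v\otimes\eta$ acts trivially on $W_\psi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Otherwise the subgroup formed by some $(r+1)\times(r+1)$ block of a unipotent radical has a character of rank $r+1$ on $W$. This subgroup is conjugate to a block of $U(B)$, and every extension of the character to $U(B)$ has rank greater than $r$.

(ii) For fixed $v$ the elements in question form an abelian $p$-group $T$ fixing $\psi$. Write $C=\langle v\rangle\oplus C'$ with $\im\psi\subseteq C'$, and put $B'=B\oplus\langle v\rangle$. Then $U(B')$ contains $T$ and $1+\Hom(C',B)$. If $T$ has a non-trivial character on $W_\psi$, then $W_{\psi'}\neq0$ for some $\psi':B'\to C'$ with $\psi'|_B=\psi$ and $\psi'(v)\notin\im\psi$. This map has rank $r+1$, contrary to (i).
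\end{proof}

\begin{Lemma}\label{tworanks}
If $2\leq k\leq n/2$, then $|\RC_k|\geq2$.
\end{Lemma}

\begin{proof}
Suppose that $\RC_k=\{r\}$. Assume first that $r\geq2$, and choose $j$ minimal with $\RC_j=\{r\}$. Then $2\leq j\leq n/2$. For subspaces $B'\subset B$ of dimensions $j-1$ and $j$, the group $U(B')\cap U(B)$ consists of $(j-1)\times(n-j)$ matrices. Its characters on $W$ arise from those of $U(B)$ by deleting a row, so their ranks lie in $\{r-1,r\}$. They also arise from those of $U(B')$ by deleting one of the $n-j+1$ columns. In this way each $i\in\RC_{j-1}$ produces the rank $i$, and also $i-1$ if $i>0$. As $r-1>0$, we get $\RC_{j-1}=\{r\}$, a contradiction.

Now let $r=1$, so that $2\notin\RC_2$ by Lemma~\ref{maxrank}(i). Let $U_{ij}$ be the root subgroups, and let $W'\neq0$ be the eigenspace of $U(\langle v_1\rangle)$ for the character $u\mapsto\chi(u_{12})$. It is invariant under $U_{ij}$ whenever $j\geq3$.

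Suppose that $U_{ij}$ with $i,j\geq3$ acts non-trivially on $W'$. Then $U(\langle v_1,v_i\rangle)$ has a character on $W$ which is non-trivial on $U_{12}$ and $U_{ij}$, and trivial on $U_{1j}$. This character has rank $2$, which is impossible. Hence these $U_{ij}$ act trivially on $W'$, and so do $U_{1j}$ and $U_{2j}=[U_{2i},U_{ij}]$ for $j\geq3$. Thus $U(\langle v_1,\dots,v_k\rangle)$ fixes $W'$, and $0\in\RC_k$, a contradiction.
\end{proof}

\begin{Proposition}\label{para}
No irreducible $X\leq A_V$ normalizes the stabilizer of a $k$-space with $2\leq k\leq n-2$, or the stabilizer of a flag $B\subset B'$ of dimensions $k$ and $n-k$ with $1\leq k<n/2$.
\end{Proposition}

\begin{proof}
In the first case we may assume that $k\leq n/2$, after applying $\gamma$. The group $X$ normalizes $U(B)$ and preserves the ranks of its characters. So Lemma~\ref{tworanks} contradicts Lemma~\ref{cliff}(ii).

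In the second case use $U(B)\cap U(B')$, whose characters are the maps $B\to\NC/B'$. Take $0\neq i\in\RC_k$. The image of a map $B\to\NC/B$ of rank $i$ can meet $B'/B$ in dimension $0$ or $1$. So the ranks $i$ and $i-1$ both occur, and we conclude as before.
\end{proof}

\subsection{Direct sum decompositions}
We shall use the following observation several times. Let $K\leq I_V$ stabilize $B$ and $C$. If $V_\psi\neq0$ and the stabilizer of $\psi$ in $K$ is $K\cap Z$, then
\begin{equation}\label{EReg}
(\zeta\dar_{K\cap Z})\uar^K\ \text{ is a submodule of }\ V\dar_K .
\end{equation}
Indeed, any non-zero vector of $V_\psi$ generates such a submodule.

\begin{Proposition}\label{decomp}
Let $\NC=B_1\oplus\dots\oplus B_t$ with $t\geq2$ and all $\dim B_i\geq2$, the dimensions being equal if $t\geq3$. No irreducible $X\leq A_V$ permutes the subgroups $SL(B_i)$.
\end{Proposition}

\begin{proof}
Suppose that $X$ does. The sum $z$ of all transvections in $\bigcup_iSL(B_i)$ is $X$-invariant, so it acts on $V$ as a scalar. Number the summands so that $k:=\dim B_1\leq\dim B_2$. Put $B=B_1$, $C=B_2\oplus\dots\oplus B_t$ and $r=\max\RC_k$. For $\psi\neq\psi'$, the component $V_\psi\to V_{\psi'}$ of $z$ must vanish. This component is the sum of those terms of $z$ which take $\psi$ to $\psi'$.

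Case 1: $r<k$. Choose $\psi$ of rank $r$ with image in $B_2$, a vector $v\in B_2\setminus\im\psi$, and $\eta_0\in B_2^*$ vanishing at $v$ but not on $\im\psi$. Put $g=1+v\otimes\eta_0$ and $\psi'=g\psi$. As $\im\psi'\neq\im\psi$, only transvections in $SL(B_2)$ can take $\psi$ to $\psi'$. Those which do are the elements $g(1+v\otimes\eta)$, where $\eta\in B_2^*$ vanishes on $\im\psi+\langle v\rangle$. By Lemma~\ref{maxrank}(ii), their sum acts on $V_\psi\neq0$ as a power of $q$ times $g$. This is a contradiction.

Case 2: $r=k$ and $t\geq3$. Choose $\psi$ whose components $B_1\to B_2$ and $B_1\to B_3$ are bijective, and a transvection $g\in SL(B_1)$. Then $\psi'=\psi g^{-1}$ differs from $\psi$ in both components. So $g$ is the only term of $z$ taking $\psi$ to $\psi'$, again a contradiction.

Case 3: $r=k$ and $t=2$. By (\ref{EReg}), $V$ contains the regular $SL(B_1)$-module. If $k<n/2$, then $SL(B_1)$ is $X$-invariant and has both trivial and non-trivial constituents, contrary to Lemma~\ref{cliff}(ii). Let $k=n/2\geq3$. The same lemma, applied to $SL(B_1)\times SL(B_2)$, shows that $V\dar_{SL(B_1)}$ is semisimple with constituents of at most two different dimensions. Then $\ell\nmid|SL_k|$. But $SL_k$ has the three character degrees $1$, $[k]-1$ and $q^{k(k-1)/2}$.
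\end{proof}

\begin{Lemma}\label{monomial}
If $q\geq3$, no irreducible $X\leq A_V$ normalizes the diagonal torus $T$ of $SL_n$.
\end{Lemma}

\begin{proof}
Suppose that $X$ does. Since $V\dar_T$ is semisimple, the $\ell$-elements of $T$ act trivially, and so $\ell\nmid q-1$. Apply (\ref{EReg}) to $B=\langle v_1\rangle$ and $\psi:v_1\mapsto v_2+\dots+v_n$. It shows that all characters of $T$ lying over $\zeta$ occur in $V$, so they are $X$-conjugate.

Characters of $T$ are $n$-tuples of residues modulo $q-1$, taken modulo constant tuples. The largest number of equal entries is $X$-invariant. For a suitable $c$, both $(c,0,\dots,0)$ and $(c-2,1,1,0,\dots,0)$ lie over $\zeta$. The invariant is at least $n-1$ for the first and at most $n-2$ for the second, a contradiction.
\end{proof}

\subsection{Tensor products and extension fields}

\begin{Proposition}\label{tensor}
Let $\NC=\FF_q^a\otimes\FF_q^b$ with $2\leq a<b$. No irreducible $X\leq A_V$ normalizes $K=SL_a\otimes1$.
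\end{Proposition}

\begin{proof}
Write $\NC\dar_K=B\oplus C$, where $B$ is the natural module and $C\cong B^{b-1}$. A map $\psi:B\to C$ is a tuple $(\psi_1,\dots,\psi_{b-1})$ of $a\times a$ matrices, on which $K$ acts by conjugation. Take $0\neq r\in\RC_a$. In terms of matrix units, let
$$\psi_i=E_{i,i+1}\ \ (i<r),\qquad\psi_i=E_{i1}\ \ (r\leq i\leq a),\qquad\psi_i=0\ \ (i>a).$$
Then $\psi$ has rank $r$. The algebra generated by the $\psi_i$ contains every $E_{i1}$, so only scalars fix $\psi$, and (\ref{EReg}) applies. The identity and the transvections of $SL_a$ lie in distinct cosets of the centre. So the sum of these transvections does not act as a scalar on the module in (\ref{EReg}). As this sum is invariant under $N_A(K)$, Lemma~\ref{cliff}(i) finishes the proof.
\end{proof}

The counting of eigenspaces in the next proof follows \cite[Proposition 3.5]{KT}.

\begin{Proposition}\label{semi}
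Let $s$ be a divisor of $n$ with $1<s<n$. Let $X\leq A_V$ be irreducible and normalize $T_0=Z(GL_{n/s}(q^s))=\FF_{q^s}^\times$. Put $T=T_0\cap I_V$.
\begin{enumerate}
\item[{\rm(i)}] If $\zeta\uar^T$ is a submodule of $V\dar_T$, then $|T:Z|$ divides $2fs$.
\item[{\rm(ii)}] If $s$ is prime, then $s=2$ and $q$ is odd.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) The operators representing $X$ normalize the image of $T$ up to scalars. Hence the eigenspaces of $T$ span $V$ and are permuted transitively by $X$. By hypothesis there are $|T:Z|$ of them. They are fixed by the elements of $X$ coming from $GL_{n/s}(q^s)$, and these form a subgroup of index dividing $2fs$.

(ii) Take $B$ and $C$ to be $\FF_{q^s}$-subspaces. As $U(B)$ is faithful on $V$, the maps $\psi$ with $V_\psi\neq0$ generate $\Hom(B,C)$ additively. So one of them is not $\FF_{q^s}$-linear. Its stabilizer in $T$ is $Z$, since $s$ is prime. Thus (\ref{EReg}) and (i) apply. Also $|T_0:T|$ divides $\gcd([s],q-1)$, which divides $s$. Hence $[s]$ divides $2fs^2$. If $s$ is odd or $q$ is even, then $[s]$ is odd and not divisible by $s^2$, so $[s]$ divides $fs$. But $[s]>(s-1)q\geq fs$.
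\end{proof}

\section{Centralizers and dimension bounds}

\subsection{Subgroups of centralizer type}
We say that $Y<A$ has \emph{centralizer type} if it is the normalizer in $A$ of one of the following: $\FF_{q^2}^\times=Z(GL_{n/2}(q^2))$ with $q$ odd; a proper subfield subgroup $SL_n(q_0)$; $SU_n(\sqrt q)$; $Sp_n(q)$; or $\Omega_n^\varepsilon(q)$ with $q$ odd.

Such a group has non-trivial centre. It centralizes the involution of $\FF_{q^2}^\times/Z$, a field automorphism, or the polarity of the form, respectively. The order formulas give
\begin{equation}\label{EOrd}
|Y|<q^{(n^2+n+2)/2}.
\end{equation}
Moreover $|Y|<q^{n^2/2+1}$ outside the symplectic case, and $|Y|<q^{n(n-1)/2+1}$ in the orthogonal case with $n$ odd.

\begin{Lemma}\label{prime}
If $Y$ has centralizer type, there is an odd prime $r\nmid|Y|$ such that the order of $q$ modulo $r$ is $n$ in the orthogonal case with $n$ odd, and $n-1$ in all other cases.
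\end{Lemma}

\begin{proof}
Put $h=fn$ in the orthogonal case with $n$ odd, $h=f(n-1)/2$ in the unitary case with $n$ even, and $h=f(n-1)$ otherwise. By Zsigmondy's theorem, $p$ has order $h$ modulo some prime $r$. (The exception $(p,h)=(2,6)$ would require $(n,q)=(7,2)$, when there is no $Y$.) Then $r>h>2f$, and the order formulas show that $r\nmid|Y\cap PGL_n|$.
\end{proof}

\subsection{Dimension bounds}
Consider a product (\ref{EW}), with $\si_i$ now of arbitrary order. Put $d_i=\deg\si_i$ and $k_i=|\la^{(i)}|$. Let $\delta_i$ be the dimension of the $GL_{k_i}(q^{d_i})$-module $L(1,\la^{(i)})$. By \cite[5.5d]{BDK},
\begin{equation}\label{EDim}
\dim W=\frac{\prod_{j=1}^n(q^j-1)}{\prod_i\prod_{j=1}^{k_i}(q^{d_ij}-1)}\prod_i\delta_i
>c_q\,q^{(n^2-\sum_id_ik_i^2)/2}\prod_i\delta_i .
\end{equation}
Here $c_q:=1-q^{-1}-q^{-2}$, so that $q^{-2}\leq c_q<\prod_{j\geq1}(1-q^{-j})$. If $\la^{(i)}\neq(k_i)$, then $\delta_i\geq q^{d_i(k_i-1)}-1$, because all non-trivial characters of the unipotent radical of a hyperplane stabilizer occur.

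We say that $W$ has \emph{point type} if $W=L(\si,\la)\circ L(\tau,(1))$ for non-conjugate $\ell'$-elements $\si,\tau$ with $\tau\in\FQT$. Then $\ka=1$. The modules $V_\al$ have point type.

\begin{Proposition}\label{central}
If an irreducible $X\leq A_V$ lies in a group $Y$ of centralizer type, then $W$ has point type.
\end{Proposition}

\begin{proof}
Let $r$ be as in Lemma~\ref{prime}. By (\ref{EOrd}),
\begin{equation}\label{EUp}
\dim V<q^{(n^2+n+2)/4},\quad\text{and hence }\dim V<q^{n^2/4+n-4}\text{ if }n\geq6.
\end{equation}
Suppose that $W$ does not have point type. In steps 1)--3) we assume that $\ka=1$.

1) Let $a\geq2$ in (\ref{EW}). Grouping the factors, we see that $V$ is induced from the stabilizer of a $k$-space with $2\leq k\leq n-2$. The index of this subgroup is divisible by $r$, contrary to Lemma~\ref{cliff}(iv).

2) Let $a=1$ and $d_1=1$. We may take $W=L(1,\la)$. This module occurs once in the reduction of a unipotent character, whose other composition factors $L(1,\mu)$ do not lie over $V$ \cite{J}. Unipotent characters of $PSL_n$ extend to $A$ \cite[Theorems 2.4, 2.5]{Ma}. A suitable composition factor of the reduced extension is an $\FF A$-module extending $V$. Now, as in the proof of \cite[Theorem 7.5]{KT}, an element $1\neq y\in Z(Y)$ acts on $V$ as a scalar by Schur's lemma. Then $y$ centralizes $PSL_n$, which is absurd.

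3) Let $W=L(\si,\la)$ with $d=\deg\si\geq2$. If $\la\neq(n/d)$, then $d\leq n/2$ and $n\geq6$, and
$$\dim V\geq(q^{n-d}-1)\prod_{j\leq n,\ d\nmid j}(q^j-1)>c_q\,q^{n^2/2-n^2/(2d)+n-d}\geq q^{n^2/4+n-4},$$
contrary to (\ref{EUp}). So $\la=(n/d)$ and $V$ lifts. By (\ref{ERow}) and Lemma~\ref{cliff}(iv), $q$ cannot have order $n-1$ modulo $r$. Thus $Y$ is orthogonal and $n$ is odd. Then $d\geq3$, and $(\dim V)^2>q^{2n^2/3-4}>q^{n(n-1)/2+1}>|Y|$, a contradiction.

4) From now on $\ka\geq2$. For each $k$, the stabilizer of order $\ka_{\ell'}$ in Theorem~\ref{TSL} acts freely on $\bigcup_{k_i=k}[\si_i]$. By (\ref{ERew}) we can rewrite every factor of $W$ so that $d_i$ is multiplied and $k_i$ is divided by $\ka_\ell$. After this,
\begin{equation}\label{EMult}
\textstyle\ka\text{ divides }\sum_{i:\,k_i=k}d_i\quad\text{for every }k.
\end{equation}

5) Let $\ka=2$, so that $n$ is even and $q$ is odd. If $k_i<n/2$ for some $i$, then (\ref{EMult}) gives $\sum d_ik_i^2\leq2(n/2-1)^2+2$. Otherwise $W$ is $L(\si,\la)$ with $\deg\si=2$, or $L(\si,\la)\circ L(-\si,\la)$ with $\deg\si=1$. If here $\la\neq(n/2)$, then $\prod\delta_i\geq(q^{n/2-1}-1)^2\geq\frac{64}{81}q^{n-2}$. In both situations (\ref{EDim}) yields
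$$\dim V>\tfrac{32}{81}\,c_q\,q^{n^2/4+n-2}>q^{n^2/4+n-4},$$
contrary to (\ref{EUp}). In the remaining case $\la=(n/2)$, the module $V$ lifts to characteristic zero by \cite[Proposition 5.10]{KT}. Its dimension is divisible by $r$, contrary to Lemma~\ref{cliff}(iv).

6) Let $\ka\geq3$. By (\ref{EMult}), all $k_i\leq n/\ka$. As $\ka$ divides $\gcd(n,q-1)$,
$$\dim V>(c_q/\ka)\,q^{n^2(1-1/\ka)/2}>q^{n^2(1-1/\ka)/2-2}.$$
This contradicts (\ref{EUp}) unless $(n,\ka)=(6,3)$. In that case $\dim V>c_qq^{12}/3$, which exceeds $q^{11}$ for $q\geq7$. So $q=4$ and $\dim V>3.8\cdot10^6>4^{19/2}$, whence $Y$ is symplectic. The character degrees of $Sp_6(4)$ are at most $(4^2-1)(4^4-1)(4^6-1)/3^3=580125$, by \cite[Theorem 2.1]{S}. As $|Y:Sp_6(4)|=4$, we get $\dim V\leq2320500$, a final contradiction.
\end{proof}

\section{Restricting to the normalizers of $ASL_{n-1}$ and $SL_{n-1}$}
In this section
$$\tilde P:=N_A(ASL_{n-1})=AGL_{n-1}\langle\phi\rangle,\qquad\tilde L:=N_A(SL_{n-1})=GL_{n-1}\langle\phi,\gamma\rangle.$$
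The matrices $\diag(1,\dots,1,c)$ centralize $SL_{n-1}$. Hence all constituents of $W\dar_{SL_n}$ have the same restriction to $SL_{n-1}$. We identify the characters of $U=\FF_q^{n-1}$ with linear forms $\xi$, and write $W_\xi$ for the eigenspaces.

\subsection{The modules}

\begin{Proposition}\label{modules}
Let $X\leq A_V$ be irreducible.
\begin{enumerate}
\item[{\rm(i)}] If $X\leq\tilde P$, then $W=L(\si,(n/d))$ with $d=\deg\si\geq2$.
\item[{\rm(ii)}] If $X\leq\tilde L$, then the same holds with $d=2$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) Every composition factor of $W\dar_{AGL_{n-1}}$ lies over a constituent of $V\dar_{ASL_{n-1}}$, and these constituents are $X$-conjugate. So any two such factors differ by a field automorphism and a linear character. Both operations preserve depth, and Lemma~\ref{depth} applies.

(ii) The sum $z$ of the transvections of $SL_{n-1}$ is a scalar on $V$, hence on $W$. Let $x_1,\dots,x_{n-1}$ be the coordinate forms on $U$, and put $\xi=x_{n-1}$. The transvections taking $\xi$ to $x_{n-1}+x_{n-2}$ form one coset of
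$$T=\{1+v\otimes x_{n-2}\mid v\in\langle v_1,\dots,v_{n-3}\rangle\},$$
the unipotent radical of the standard hyperplane stabilizer in $GL_{n-2}$. The corresponding component of $z$ vanishes, so $W_\xi^T=0$.

Suppose that $W\dar_{AGL_{n-1}}$ has a composition factor $e_iE$ with $i\geq2$. By (\ref{EGG}), $E\circ\Gamma_{i-1}$ is a subquotient of $W_\xi\dar_{GL_{n-2}}$. The unitriangular group has a non-zero fixed vector in $\Gamma_{i-1}$, because the complex Gelfand--Graev character contains the Steinberg character. So $T$ has a non-zero fixed vector in $E\otimes\Gamma_{i-1}\subseteq E\circ\Gamma_{i-1}$, a contradiction. Thus only the depths $0$ and $1$ occur. In other words, $W_\xi$ is inflated from a module $E$ of $GL(\ker\xi)=GL_{n-2}$. As $E^T=0$, formula (\ref{EFix}) gives $\epsilon(E)=-1/(q^{n-3}-1)$.

A transvection $1+v\otimes\eta$ of $SL_{n-1}$ fixes $q^{n-2}-1$ non-zero forms $\xi'$. It is trivial on $\ker\xi'$ for the $q-1$ multiples of $\eta$, and is a transvection on $\ker\xi'$ for the others. Its Brauer trace on $[W,U]=\bigoplus_{\xi'\neq0}W_{\xi'}$ is therefore
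$$\Big(q-1-\frac{q^{n-2}-q}{q^{n-3}-1}\Big)\dim E=-\dim E.$$
So $\epsilon([W,U])=-1/(q^{n-1}-1)$. All composition factors of $W\dar_{SL_{n-1}}$ are $X$-conjugate, and so have the same value of $\epsilon$. Hence $\epsilon(W)=-1/(q^{n-1}-1)$, and $W^U=0$ by (\ref{EFix}). Only the depth $1$ remains, and Lemma~\ref{depth} applies.
\end{proof}

\subsection{The subgroups}
The next lemma extends \cite[Lemma 6.5]{KT}, by the same method.

\begin{Lemma}\label{big}
Let $X\leq A_V$ be an irreducible subgroup of $\tilde P$ or $\tilde L$. Then $ASL_{n-1}\lhd X$, or a $U$-conjugate of $SL_{n-1}$ is normal in $X$.
\end{Lemma}

\begin{proof}
By Proposition~\ref{modules} and (\ref{ERow}), $V^U=0$. The non-trivial characters of $U$ occur in $V$ with equal multiplicities. Let $\Gamma$ be the image of $X_0$ in $\Gamma L_{n-1}(q)$. By Lemma~\ref{cliff}(iii), $\Gamma$ has one orbit, or two orbits of equal length, on these characters. The latter requires $X\leq\tilde L$, so that $n$ is even. Thus Lemma~\ref{hering} applies to the dual action of $\Gamma$.

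Suppose that $\Gamma\not\geq SL_{n-1}$. We have $|X|\leq q^{n-1}|\Gamma|$. Since $\ka\leq q-1$ and $\prod_{j\geq2}(1-q^{-j})>1/2$, formula (\ref{ERow}) gives
$$(\dim V)^2>q^{n^2(1-1/d)-4}.$$
If $n$ is odd, then $|X|<q^{n(n+1)/2+1}$, while $d=n$ for $n=5,7$ and $d\geq3$ in general. If $n=6$, then $|X|<q^{14}$. If $n\geq8$ is even, then $|X|<q^{(n-1)^2/3+n+1}$. In each case $|X|<(\dim V)^2$, a contradiction.

So $\Gamma\geq SL_{n-1}$, and $X\cap U$ is $U$ or $1$. In the first case $X\geq ASL_{n-1}$. In the second, $X^{(\infty)}$ is a complement to $U$ in $ASL_{n-1}$. All such complements are $U$-conjugate, as $H^1(SL_m(q),\FF_q^m)=0$ for $m\geq4$ \cite{B}.
\end{proof}

\subsection{Overgroups of $\mathbf{ASL_{n-1}}$}\label{SSAff}

\begin{Proposition}\label{affine}
Let $R=ASL_{n-1}$ and $W=L(\si,(k))$ with $d=\deg\si\geq2$.
\begin{enumerate}
\item[{\rm(i)}] If $k\geq2$, then $V\dar_R$ is irreducible, and distinct $\tilde P$-conjugates of $V$ have non-isomorphic restrictions to $R$.
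\item[{\rm(ii)}] If $k=1$, then $V\dar_R=\bigoplus_{c\in\Omega(V)}\theta_c\uar^R$. The modules $\theta_c\uar^R$, $c\in\FQT$, are irreducible and pairwise non-isomorphic, and $\tilde P$ permutes them as it permutes $\FQT$.
\end{enumerate}
Hence a group $X\leq A_V$ with $R\lhd X$ is irreducible exactly in the cases {\rm(i)} and {\rm(ii)} of Theorem~\ref{main1}.
\end{Proposition}

\begin{proof}
(i) We argue as in \cite[Proposition 6.6]{KT}. For $m\geq2$, the group $SL_m$ is transitive on non-zero linear forms, with stabilizer $ASL_{m-1}$. Using this $d-1$ times in (\ref{ERow}), we find that $W\dar_R$ has the same length as $L(\si,(k-1))\dar_{SL_{n-d}}$. This length is $\ka$ by (\ref{EKa}), so $V\dar_R$ is irreducible.

Suppose that a conjugate $V'$, lying under $W'=L(\si',(k))$, has the same restriction. After tensoring $W'$ with a linear character, $W$ and $W'$ agree on $AGL_{n-1}$. Then $L(\si,(k-1))\cong L(\si',(k-1))$, and $W\cong W'$ by (\ref{ERew}). Finally $W\dar_R$ is multiplicity-free, since $AGL_{n-1}/R$ is cyclic. So $V'\cong V$.

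(ii) Here $W\dar_{AGL_{n-1}}=e_{n-1}\FF$ is induced from $\theta_1$. It is irreducible and induced from the normal subgroup $R$. So $W\dar_R$ is the direct sum of the conjugates of $\theta_1\uar^R$ by the matrices $\diag(c,1,\dots,1)$, and these conjugates are irreducible and pairwise non-isomorphic. The matrix $\diag(c,1,\dots,1)$ takes $\theta_{c'}$ to $\theta_{cc'}$, and $\phi$ takes $\theta_c$ to $\theta_{c^p}$. Frobenius reciprocity identifies the summands lying in $V$. The set $\Omega(V)$ has $(q-1)/\ka$ elements and is invariant under $I_V\cap AGL_{n-1}$, so it is a coset of $(\FQT)^\ka$.
\end{proof}

\subsection{Overgroups of $\mathbf{SL_{n-1}}$}

\begin{Proposition}\label{levi}
Let $W=L(\si,(k))$ with $\deg\si=2$, and let $R=SL_{n-1}\lhd X\leq A_V$. Then $X$ is irreducible exactly in case {\rm(iii)} of Theorem~\ref{main1}. In case {\rm(iii)(a)}, $V\dar_R$ is irreducible. In case {\rm(iii)(b)}, it is a sum of $2f$ pairwise non-isomorphic irreducibles, permuted regularly by $\tilde L/GL_{n-1}$.
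\end{Proposition}

\begin{proof}
We start as in \cite[Proposition 6.8]{KT}. Since $\Gamma_1$ is the regular module of $GL_1$, formulas (\ref{ERow}) and (\ref{EGG}) give a filtration of $W\dar_{GL_{n-1}}$ with the $q-1$ factors
$$D_c=L(\si,(k-1))\circ L(c,(1)),\qquad c\in\FQT.$$
If $\si_{\ell'}\neq c_{\ell'}$, then $D_c$ is irreducible by (\ref{EW}) and (\ref{ERew}). Otherwise $D_c\cong L(c_{\ell'},(k-1,k-1,1))$ by \cite[4.3e]{BDK}. In both cases $D_c\dar_R$ is irreducible by Theorem~\ref{TSL}, as $k\geq3$.

Thus $V$ has length $(q-1)/\ka$ over $R$, and also over $X_1=X\cap PGL_n$. If $X$ is irreducible, this length divides $|X:X_1|$, which divides $2f$. As $\ka\leq2$,
$$(q,\ka)\in\{(2,1),\ (3,2),\ (3,1),\ (5,2),\ (9,2)\}.$$
For the first two pairs $V\dar_R$ is irreducible, which is (iii)(a). For the other three the length is $2f$, so $X\cdot PGL_n=A$ is necessary. Consider these three pairs.

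If $\ell=2$, then all $D_c$ are isomorphic and $X/R$ is a $2$-group. An irreducible projective representation of a $2$-group in characteristic $2$ has degree $1$, so $X$ is reducible. Let $\ell\neq2$. For $q=3$, the equality $\ka=1$ means that $|\si|=8$. For $q=5,9$, the equality $\ka=2$ means that $\si_{\ell'}^{q}=-\si_{\ell'}$. We may then replace $\si$ by $\si_{\ell'}$, which has order $2(q-1)$. So the conditions in (iii)(b) are necessary.

Conversely, assume these conditions, and put $o=|\si|$. The isomorphism type of $D_c\dar_R$ determines, and is determined by, the class $[\si/c]$. As $c$ varies, this runs through all classes of elements of order $o$. There are $2f$ such classes. They are permuted regularly by $\langle\phi,\gamma\rangle$, since $p$ and $-1$ generate $(\mathbb Z/o\mathbb Z)^\times$. The composition factors of $V\dar_R$ include all $2f$ types, hence each type exactly once. As $X$ permutes them transitively, it is irreducible.
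\end{proof}

\section{Transitive subgroups}

\subsection{Modules of point type}

\begin{Lemma}\label{trans}
Suppose that $W$ has point type or that $V$ is the unipotent Weil module. Let $X\leq A_V$ be irreducible, with $X\not\geq PSL_n$. Then $X$ normalizes, and contains the image of, one of the groups $R$ in Lemma~\ref{hering}{\rm(a)} with $m=n$. Moreover $n$ is even, and $X$ normalizes a subgroup $Sp_n(q)$, or $q$ is odd and $X$ normalizes a subgroup $\FF_{q^2}^\times$. In particular, $V$ is not the unipotent Weil module.
\end{Lemma}

\begin{proof}
We know that $V\dar_{X_0}$ is irreducible or is a sum of two irreducibles of equal dimension. We claim that $X_0$ has one orbit, or two orbits of equal length, on points.

Let $W$ have point type. After a twist, $W=L(\si,\la)\circ L(1,(1))$. If $\phi^i$ fixes $V$, then comparing labels shows that it fixes $L(\si,\la)$. Extend the inducing module to the point stabilizer in $GL_n\langle\phi^i\rangle$ and induce. We get a decomposition
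\begin{equation}\label{EPts}
\textstyle V=\bigoplus_{x}V(x)
\end{equation}
over the points $x$, which is permuted naturally by $A_V\cap P\Gamma L_n$. Here $V(x)$ is the $GL(\NC/x)$-module $L(\si,\la)$. The claim follows in this case.

Let $V$ be the unipotent Weil module. The other composition factors of the permutation module are one or two trivial modules. Each orbit of $X_0$ contributes a trivial factor, and $V\dar_{X_0}$ has none. So there are at most two orbits. If there are two, of lengths $m_1\leq m_2$, then the composition factors of $V\dar_{X_0}$ are those of two modules of dimensions $m_1-1$ and $m_2-1$. So $m_1=m_2$ or $m_1=1$. In the latter case $X_0$ fixes a point $x$ but no hyperplane, which forces $X=X_0$. Then $X$ preserves the proper non-zero subspace $V^{U(x)}$, a contradiction. This proves the claim.

Apply Lemma~\ref{hering} to the preimage $\Gamma$ of $X_0$ in $\Gamma L_n(q)$. Case (b) would give $|X|\leq2fn[n]<([n]-2)^2\leq(\dim V)^2$. So (a) holds, and $R=\Gamma^{(\infty)}$ is $X$-invariant. If $s=1$, then $X$ normalizes the unique group $Sp_n(q)$ containing $R$. If $s>1$, then $X$ normalizes every subgroup of $C_{GL_n}(R)=\FF_{q^s}^\times$, and we apply Proposition~\ref{semi}(ii) to a prime divisor of $s$. The last assertion follows from Proposition~\ref{central}.
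\end{proof}

\begin{Proposition}\label{point}
If $W$ has point type and some irreducible $X\leq A_V$ does not contain $PSL_n$, then $V=V_\al$ for some $\al$.
\end{Proposition}

\begin{proof}
Write $W=E\circ L(1,(1))$, where $E=L(\si,\la)$ and $\si\neq1$ is an $\ell'$-element. Suppose that $\dim E>1$. By Lemma~\ref{trans}, $X_0$ preserves a symplectic form up to scalars and field automorphisms, or an $\FF_{q^2}$-structure. For a point $x$, let $U_x<GL(\NC/x)$ be the unipotent radical of the stabilizer of the hyperplane $x^\perp/x$, or of the point $\FF_{q^2}x/x$, respectively. In the notation of (\ref{EPts}), $V$ is the direct sum of the $X_0$-invariant subspaces $\bigoplus_xV(x)^{U_x}$ and $\bigoplus_x[V(x),U_x]$. Fix $x$ and write $U'=U_x$.

Assume that $E^{U'}\neq0$. Then the two subspaces have equal dimension, so $\dim E^{U'}=\dim[E,U']$. Let $U''$ be opposite to $U'$, with common Levi subgroup $GL_1\times GL_{n-2}$. As $\langle U',U''\rangle=SL_{n-1}$, we have $E^{U'}\cap E^{U''}=0$. Also $\dim E^{U''}=\dim E^{U'}$ by (\ref{EFix}). Hence $E^{U''}\cong[E,U']$ as $GL_1$-modules. The second module is free, since $GL_1$ acts semiregularly on the non-trivial characters of $U'$. The first is a Harish-Chandra restriction of $L(\si,\la)$, so $\deg\si=1$ and all its composition factors are $L(\si,(1))$. Since $\si\neq1$, this is a contradiction.

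So $E^{U'}=0$. By \cite[Theorem 5.4]{KT}, either $\deg\si>1$, or all parts of $\la'$ are divisible by the least integer $e\geq2$ with $[e]=0$ in $\FF$. As $n-1$ is odd, $\deg\si\geq3$ or $e\geq3$. Then \cite[Lemma 5.7(iii),(iv)]{KT} gives $\dim E>q^{(n-1)^2/3-2}$. Since $n\geq6$,
$$\dim V>q^{(n-1)^2/3+n-3}>q^{(n^2+n+2)/4},$$
contrary to (\ref{EOrd}).
\end{proof}

\subsection{The modules $\mathbf{V_\al}$}
In the next lemma we also allow $n=4$.

\begin{Lemma}\label{hom}
Let $R=Sp_n(q)$, or let $n=6$, $2\mid q$ and $R=G_2(q)$. Let $\al\neq\al'$ be non-trivial characters of $\FQT$.
\begin{enumerate}
\item[{\rm(i)}] If $\al^2\neq1$, then $V_\al\dar_R$ is irreducible. If $\al^2=1$, it is a sum of two non-isomorphic irreducibles, interchanged by $CSp_n(q)$.
\item[{\rm(ii)}] If $\Hom_R(V_\al,V_{\al'})\neq0$, then $\al'=\al^{-1}$.
\item[{\rm(iii)}] If $\al^2\neq1$ and $Sp_n(q)\leq K\leq CSp_n(q)$, then $V_\al\cong V_{\al^{-1}}$ over $K$ if and only if $\al$ is trivial on the multipliers of the elements of $K$.
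\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) follows from \cite[Propositions 7.4, 7.6]{KT}. For the rest we use Mackey's formula. The $K$-orbit of a pair of points $(\langle v\rangle,\langle w\rangle)$ contributes to $\Hom_K(V_\al,V_{\al'})$ exactly when $\al(c)=\al'(c')$ for all elements of $K$ with $v\mapsto cv$ and $w\mapsto c'w$.

In the symplectic case, the pairs $(c,c')$ which arise are: all pairs with $c=c'$, if the points coincide; all pairs, if they are distinct and orthogonal; and all pairs for which $cc'$ is a multiplier of $K$, otherwise. This gives (ii) and (iii).

For $G_2(q)$, the Bruhat decomposition lets us take $v,w$ to be weight vectors of a split maximal torus. Their weights are short roots. These are equal, or opposite, or form a basis of the character group, and (ii) follows in the same way.
\end{proof}

\begin{Proposition}\label{weil}
Let $V=V_\al$ and $PSL_n\not\leq X\leq A_V$. Then $X$ is irreducible exactly in the cases {\rm(iv)--(vi)} of Theorem~\ref{main1}.
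\end{Proposition}

\begin{proof}
We may assume that $X$ normalizes, and contains the image of, a group $R$ as in Lemma~\ref{trans}.

1) Let $s=1$. If $\al^2\neq1$, then Lemma~\ref{hom}(i) gives (iv). Otherwise $q$ is odd, $R=Sp_n(q)$, and $X$ is irreducible if and only if it interchanges the two summands of $V\dar_R$. The operator
$$F\mapsto\hat F,\qquad\hat F(v)=\textstyle\sum_{w\neq0}\chi((v,w))F(w),$$
preserves $V$ and commutes with $R$ and $\phi$. It is not scalar: if $F\neq0$ is supported on $\langle w\rangle$ and $(v,w)\neq0$, then $\hat F(v)$ is a non-zero multiple of a Gauss sum, which is non-zero in $\FF$. So the two summands are its eigenspaces, and $\phi$ fixes both. So does $\beta$, which centralizes $R$. Hence their stabilizer is the subgroup $\Sigma$ of index $2$ in $N_A(R)$. This gives (v).

2) Let $s>1$, and put $T=\FF_{q^s}^\times$. Suppose that $X$ is irreducible. By Proposition~\ref{semi}(ii), $s$ is even and $q$ is odd. As $T$ acts freely on non-zero vectors, $V\dar_T$ is a multiple of $\zeta\uar^T$. So $[s]$ divides $2fs$, by Proposition~\ref{semi}(i). For $s\geq4$ we have $[s]>qs\geq2fs$. Thus $s=2$ and $q+1\leq4f$, that is, $q=3$.

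Now let $q=3$, $n=2m$, and $R=SL_m(9)$ or $Sp_m(9)$. Here $\al$ has order $2$ and $\ell\neq2$. Over $GL_m(9)$, the module $V$ is the direct sum of the Weil modules $V_\theta$, where $\theta$ runs through the four faithful characters of $T\cong C_8$. These are the eigenspaces of $T$.

We have $C_A(T)=GL_m(9)/\{\pm1\}$ and $N_A(T)/C_A(T)\cong\Aut(T)$: the Frobenius map of $\FF_9$ cubes the elements of $T$, and a suitable graph automorphism inverts them. The module $V=L(-1,(1))\circ L(1,(n-1))$ is $\gamma$-invariant as a $GL_n(3)$-module. Therefore $N_A(T)$ permutes the $V_\theta$ through the regular action of $\Aut(T)$ on the faithful characters.

Let $K$ be the preimage of $C_X(T)$ in $GL_m(9)$. It follows that $X$ is irreducible if and only if it induces all of $\Aut(T)$ and the $V_\theta\dar_K$ are irreducible and pairwise non-isomorphic. The last condition holds if $R=SL_m(9)$, since $m\geq3$. If $R=Sp_m(9)$, then by Lemma~\ref{hom} it holds exactly when $K$ has a non-trivial multiplier, because $\theta$ is faithful. This gives (vi).
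\end{proof}

\section{Proofs of the main theorems and further remarks}

\subsection{Proof of Theorem~\ref{main1}}
The listed groups are irreducible by Propositions~\ref{affine}, \ref{levi} and \ref{weil}. Conversely, let $X$ be irreducible. If $W$ has point type or $V$ is the unipotent Weil module, then Lemma~\ref{trans} and Propositions~\ref{point} and \ref{weil} lead to (iv)--(vi). Assume that neither is the case.

Choose a maximal subgroup $Y$ of $X\cdot PSL_n$ containing $X$. It is irreducible and does not contain $PSL_n$. Apply Aschbacher's theorem to $Y$, in the form which allows graph automorphisms \cite{A,KL}.

Lemma~\ref{small} excludes $\CL_6$, $\CL_7$, $\SCL$ and the type $GL_1(q^n)$. Proposition~\ref{tensor} excludes $\CL_4$. Proposition~\ref{decomp} and Lemma~\ref{monomial} exclude $\CL_2$. (For $q=2$ the monomial group is not maximal, since it preserves a pair consisting of a point and a hyperplane.) By Proposition~\ref{semi}(ii), a remaining member of $\CL_3$ lies in a group of centralizer type, as do the members of $\CL_5$ and $\CL_8$. All these are excluded by Proposition~\ref{central}.

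So $Y\in\CL_1$. By Propositions~\ref{para} and \ref{decomp}, an $A$-conjugate of $Y$ lies in $\tilde P$ or $\tilde L$. By Lemma~\ref{big} we may assume that $ASL_{n-1}\lhd X$ or $SL_{n-1}\lhd X$. Now Propositions~\ref{modules}, \ref{affine} and \ref{levi} give (i)--(iii). \qed

\subsection{Proof of Theorem~\ref{main2}}
The irreducibility of $M\dar_{HS}$ is clearly necessary. So we may assume that $Z(G)\leq H$ and $G=HS$. Let $M_V$ be the homogeneous component of $V$. Then $M\dar_H=M_V\uar_{H_V}^H$ and $M_V=V\otimes E$, where $E$ is an irreducible projective representation of $H_V/(H\cap S)$. If $M\dar_H$ is irreducible, then so is $X$ on $V$. Also $X\not\geq PSL_n$, since $S$ is perfect.

Thus we may assume that $(V,X)$ is as in Theorem~\ref{main1}. The group $R=H^{(\infty)}$ lies in $H\cap S$, and its image in $A$ is the perfect group named there. We use two standard facts. First, if $V\dar_R$ is irreducible, then $M_V$ is irreducible over $H_V$. Second, if $M\dar_H$ is irreducible and a constituent of $M\dar_R$ has cyclic stabilizer in $H/RZ(G)$, then $M\dar_R$ is multiplicity-free.

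(i) By Proposition~\ref{affine}(i), $M_V$ is a homogeneous component of $M\dar_R$, and it is irreducible over its stabilizer $H_V$. So $M\dar_H$ is irreducible.

(ii) Point stabilizers of $\tilde P/ASL_{n-1}$ on $\FQT$ are cyclic, and $H$ is transitive on the constituents of $M\dar_R$. So $M\dar_H$ is irreducible if and only if $M\dar_R$ is multiplicity-free. By Proposition~\ref{affine}(ii), this is the stated condition.

(iii) Here $W$ is $A$-invariant up to linear characters. So all $H$-conjugates of $V$ lie under $W$, and they have the same restriction to $R$. Unless $(q,\ka)=(3,2)$, the constituents of this restriction have cyclic stabilizers in $\tilde L/SL_{n-1}$, by Proposition~\ref{levi}. Then $M\dar_H$ is irreducible if and only if $M\dar_S=V$.

Let $(q,\ka)=(3,2)$ and $M\dar_S\neq V$. As $|A:PSL_n|=4$ and $|A:A_V|=2$, we have $\dim M=2\dim V$. So $M\dar_R=(V\dar_R)\otimes E'$, where $H$ acts projectively on the $2$-dimensional space $E'$. The groups $H/RC_H(R)$ and $C_H(R)/Z(G)$ have order at most $2$. If $C_H(R)\leq Z(H)$, then the operators on $E'$ commute, and $M\dar_H$ is reducible. Otherwise two of them have a non-trivial scalar as their commutator. Then they have no common eigenvector, and $M\dar_H$ is irreducible.

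(iv) Here $A_V\geq PGL_n$, so $H_V\lhd H$. Hence $M\dar_H$ is irreducible if and only if the homogeneous components of $M\dar_S$ are pairwise non-isomorphic over $H_V$. By Lemma~\ref{hom}(ii), only $M_V$ and $M_{V^*}$ need to be compared.

(v) Here $A_V=A$ and $M=V\otimes E$. If $V\dar_R=D\oplus D'$, then $D\otimes E$ is a homogeneous component of $M\dar_R$ with stabilizer $H^\circ$. So $M\dar_H$ is irreducible if and only if $H^\circ$ is irreducible on $E$. This means that $M\dar_{H^\circ S}$ is irreducible.

(vi) Again $M=V\otimes E$, and $H$ permutes the four subspaces $V_\theta\otimes E$. The stabilizer of one of them maps into $PGL_n$. So it acts projectively on $E$ through a cyclic group, and has an eigenvector there. Hence $M\dar_H$ is irreducible if and only if $\dim E=1$. \qed

\subsection{Cuspidal modules}

\begin{Example}\label{ExQ8}
Let $q=9$, let $n$ be odd, and let $\si$ have degree $n$ over $\FF_3$. Then $W=L(\si,(1))$ is $\phi$-invariant and $\ka=1$, so $\Omega(V)=\FF_9^\times$. Let $X$ be the preimage in $\tilde P$ of the regular quaternion subgroup of $\Gamma L_1(9)$. Then $X$ is irreducible on $V$, whereas $X\cap PGL_n$ has two constituents.
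\end{Example}

\begin{Remark}\label{RCorr}
Let $SL_n\leq G\leq GL_n$, let $W=L(\si,(1))$, and let $H\leq G$ satisfy $HZ=UM_1\times Z$ with $SL_{n-1}\leq M_1\leq GL_{n-1}$. By Proposition~\ref{affine}(ii), $W\dar_H$ has length $|GL_{n-1}:M_1|$. So a constituent of $W\dar_G$ is irreducible over $H$ if and only if this index equals the length of $W\dar_G$.

In the arXiv version of \cite{KT}, Theorem 1.2(i)(a) uses the length of $W\dar_{M_1SL_n}$ in place of the index. This is correct for $k\geq2$, but for $k=1$ the group $GL_{n-d}$ in the proof of \cite[Proposition 6.6]{KT} is trivial and the argument does not apply. For instance, $G=GL_5(3)$ and $H=ASL_4(3)$ satisfy the criterion given there, although $(\dim W)^2=33280^2>982575360=|H|$. The criterion in question is not used in this paper.
\end{Remark}

\begin{thebibliography}{KTSL}

\bibitem[A]{A} M. Aschbacher, On the maximal subgroups of the finite classical groups, {\em Invent. Math.} {\bf 76} (1984), 469--514.

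\bibitem[AS]{AS} M. Aschbacher and L. Scott, Maximal subgroups of finite groups, {\em J. Algebra} {\bf 92} (1985), 44--80.

\bibitem[B]{B} G. W. Bell, On the cohomology of the finite special linear groups, I, {\em J. Algebra} {\bf 54} (1978), 216--238.

\bibitem[BHR]{BHR} J. N. Bray, D. F. Holt and C. M. Roney-Dougal, {\em The Maximal Subgroups of the Low-Dimensional Finite Classical Groups}, London Math. Soc. Lecture Note Ser. {\bf 407}, 2013.

\bibitem[BDK]{BDK} J. Brundan, R. Dipper and A. Kleshchev, Quantum linear groups and representations of $GL_n(\FF_q)$, {\em Mem. Amer. Math. Soc.} {\bf 149} (2001), no.~706.

\bibitem[BW]{BW} T. C. Burness and L. Wang, On the orders of irreducible subgroups of finite classical groups, arXiv:2611.15410.

\bibitem[GT]{GT} R. M. Guralnick and P. H. Tiep, Low-dimensional representations of special linear groups in cross characteristics, {\em Proc. London Math. Soc.} {\bf 78} (1999), 116--138.

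\bibitem[GH]{GH} S. Gurevich and R. Howe, Ranks for representations of $GL(n)$ over finite fields, their agreement, and positivity of Fourier transform, arXiv:2107.02240.

\bibitem[HNT]{HNT} F. Himstedt, H. N. Nguyen and P. H. Tiep, On the restriction of cross characteristic representations of ${}^2F_4(q)$ to proper subgroups, arXiv:0910.4758.

\bibitem[J]{J} G. James, The irreducible representations of the finite general linear groups, {\em Proc. London Math. Soc.} {\bf 52} (1986), 236--268.

\bibitem[KL]{KL} P. B. Kleidman and M. W. Liebeck, {\em The Subgroup Structure of the Finite Classical Groups}, London Math. Soc. Lecture Note Ser. {\bf 129}, 1990.

\bibitem[KMT]{KMT} A. Kleshchev, L. Morotti and P. H. Tiep, Irreducible restrictions of representations of symmetric and alternating groups in small characteristics, arXiv:1903.09854.

\bibitem[KT]{KT} A. S. Kleshchev and P. H. Tiep, Representations of the general linear groups which are irreducible over subgroups, {\em Amer. J. Math.} {\bf 132} (2010), 425--473; arXiv:0811.2766.

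\bibitem[KTSL]{KTSL} A. S. Kleshchev and P. H. Tiep, Representations of finite special linear groups in non-defining characteristic, {\em Adv. Math.} {\bf 220} (2009), 478--504.

\bibitem[L1]{L1} M. W. Liebeck, On the orders of maximal subgroups of the finite classical groups, {\em Proc. London Math. Soc.} {\bf 50} (1985), 426--446.

\bibitem[L2]{L2} M. W. Liebeck, The affine permutation groups of rank three, {\em Proc. London Math. Soc.} {\bf 54} (1987), 477--516.

\bibitem[LPS]{LPS} M. W. Liebeck, C. E. Praeger and J. Saxl, The classification of $\frac32$-transitive permutation groups and $\frac12$-transitive linear groups, {\em Proc. Amer. Math. Soc.} {\bf 147} (2019); arXiv:1412.3912.

\bibitem[Mag]{Mag} K. Magaard, Some remarks on maximal subgroups of finite classical groups, {\em Contemp. Math.} {\bf 694} (2017), 123--138.

\bibitem[Ma]{Ma} G. Malle, Extensions of unipotent characters and the inductive McKay condition, {\em J. Algebra} {\bf 320} (2008), 2963--2980.

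\bibitem[N]{N} H. N. Nguyen, Irreducible restrictions of Brauer characters of the Chevalley group $G_2(q)$ to its proper subgroups, arXiv:0910.4994.

\bibitem[NT]{NT} H. N. Nguyen and P. H. Tiep, Cross characteristic representations of ${}^3D_4(q)$ are reducible over proper subgroups, arXiv:0910.4888.

\bibitem[S]{S} G. M. Seitz, Cross-characteristic embeddings of finite groups of Lie type, {\em Proc. London Math. Soc.} {\bf 60} (1990), 166--200.

\bibitem[Z]{Z} A. V. Zelevinsky, {\em Representations of Finite Classical Groups: A Hopf Algebra Approach}, Lecture Notes in Math. {\bf 869}, Springer, 1981.

\end{thebibliography}
\end{document}
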